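\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\mathit{tr}}

\begin{document}

\title{Non-Deterministic Searching and Branched Tree Decompositions:\\ Tractability and Approximation on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{non-deterministic graph searching}, a team of searchers hunts an invisible fugitive and may ask at most $q$ times where it is hiding. The least number $s_q$ of searchers that suffices equals the pathwidth plus one for $q=0$, and the treewidth plus one for large $q$. On trees, $s_q$ was known to be computable in polynomial time for $q\leq 1$. For every $q\geq 2$ the complexity was open, and the best guarantee was a 2-approximation.

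The paper settles this question for every fixed $q$, and improves the guarantee when $q$ is unrestricted. First, it is shown that $s_q$ can be computed exactly in polynomial time for every fixed $q$, on trees and on all graphs of bounded treewidth. Second, it is shown that on trees the problem has a polynomial-time approximation scheme even when $q$ is part of the input. The scheme rests on a normal form in which the searchers' work between two queries consists of a constant number of phases. Moreover, for arbitrary $q$, the exact value on an $n$-vertex tree can be computed in time $n^{O(\log n/\log\log n)}$.
\end{abstract}

\section{Introduction}

\subsection{Searching with Queries and Open Questions}

Pathwidth and treewidth both measure how many searchers are needed to capture a fast fugitive in a graph. The former corresponds to an invisible fugitive~\cite{KP86,EST94}, and the latter to a visible one~\cite{ST93}. Fomin, Fraigniaud, and Nisse~\cite{FFN09} placed the two games on one scale by treating information as a resource. In their game the fugitive is invisible, but the searchers may perform up to $q$ \emph{queries}, each revealing the region where it currently hides. The least number of searchers that can guarantee capture in a graph $G$ is the \emph{$q$-limited search number} $s_q(G)$.

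The game has a structural counterpart. Monotone strategies with $q$ queries correspond to \emph{$q$-branched tree decompositions}, that is, to rooted tree decompositions that branch at most $q$ times along each path from the root~\cite{FFN09}. Mazoit and Nisse~\cite{MN08} proved that monotone strategies are as good as arbitrary ones. Computing $s_q$ on general graphs is NP-hard for every fixed $q$ (see~\cite{ACN15}), and exact algorithms with exponential worst-case running time are given in~\cite{FFN09,BB19}.

Trees are the first class on which one would hope to do better, since their pathwidth is computable in linear time~\cite{EST94} and their treewidth is trivial. However, $s_q$ can be logarithmic in the number of vertices of a tree, so algorithms that are polynomial for each fixed number of searchers do not suffice. Two questions have remained unanswered.

\medskip
\noindent\textbf{(Q1) Can $s_q$ be computed in polynomial time on trees, for fixed $q\geq 2$?}
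This problem was studied by Amini, Coudert, and Nisse~\cite{ACN15}. They introduced a \emph{restricted} version of the game, and solved it on trees in polynomial time. The restricted game needs as many searchers as the original one when $q\leq 1$, which answers the question for these values. To the best of our knowledge, the complexity was unknown even for $q=2$.

\medskip
\noindent\textbf{(Q2) Can $s_q$ be approximated on trees within a factor smaller than 2?}
For every $q$, the restricted game needs at most $2s_q$ searchers, so that the algorithm of~\cite{ACN15} is a 2-approximation. We are not aware of any later improvement. The question is most demanding when $q$ is part of the input.

\subsection{Contributions}

We give positive answers to both questions. In more detail:

\begin{itemize}
\item[$\blacktriangleright$] We compute $s_q$, together with an optimal strategy, in time $n^{O(q+1)}$ on $n$-vertex trees, and in time $n^{O((q+1)t^3)}$ on graphs of treewidth $t$ (Corollary~\ref{cor:fixed}).

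\item[$\blacktriangleright$] We show that $w$ extra searchers are enough to bring any strategy with $k$ searchers into a normal form. Between two queries there are $O(1+k/w)$ phases, and within each phase connected pieces of the graph are handled one at a time, in a prescribed order (Theorem~\ref{thm:normal}).

\item[$\blacktriangleright$] For trees and arbitrary $q$, we derive a $(1+\varepsilon)$-approximation running in time $n^{O(1/\varepsilon)}$ (Theorem~\ref{thm:ptas}). We also obtain an exact algorithm running in time $n^{O(\log n/\log\log n)}$ (Corollary~\ref{cor:quasi}).
\end{itemize}

The exact algorithm adapts the dynamic programming of Bodlaender and Kloks~\cite{BK96}, and uses their \emph{typical sequences} (see also~\cite{LA91}). The cost of this method grows exponentially with the product of the numbers of queries and searchers, which is too much for unbounded $q$. The normal form is what removes this product. Its proof uses an extremal choice in the tradition of linked decompositions~\cite{Tho90}. The idea of reordering independent pieces so that few of them are interleaved is related to the Dealternation Lemma of Boja\'nczyk and Pilipczuk~\cite{BP22}.

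\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:traces} develops the exact algorithm. Section~\ref{sec:unbounded} deals with an unbounded number of queries, and contains the normal form and the approximation scheme. Section~\ref{sec:conclusion} collects some consequences and states what remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs and Branched Decompositions.}
Graphs are finite and simple, the input graph has $n\geq 2$ vertices, and logarithms are in base 2. For a set $C$ of vertices, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$.

A \emph{tree decomposition} of $G$ is a rooted tree whose nodes carry (possibly empty) sets of vertices, called \emph{bags}. Every edge must lie in some bag, and the bags containing any given vertex must form a non-empty subtree. The root of this subtree is the \emph{top bag} of the vertex. Note that every edge is contained in the top bag of one of its ends. A node is \emph{branching} if it has at least two children. The decomposition is \emph{$q$-branched} if every root-to-leaf path contains at most $q$ branching nodes.

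\medskip
\noindent\textbf{The Game.}
Searchers are placed on vertices and removed from them. The fugitive moves arbitrarily fast along paths free of searchers, and is caught when a searcher lands on its vertex and it cannot move away. A query reveals the connected component of the contaminated part of the graph that contains the fugitive. We use the game only through the following result.

\begin{proposition}[\cite{FFN09,MN08}]\label{prop:game}
For every graph $G$ and all $q\geq 0$ and $k\geq 1$, we have $s_q(G)\leq k$ if, and only if, $G$ has a $q$-branched tree decomposition whose bags have at most $k$ vertices.
\end{proposition}

A strategy is read off such a decomposition by walking down the tree and querying at the branching nodes. Removing balanced separators recursively gives the standard bounds $s_q(G)\leq s_0(G)\leq (t+1)(\log n+1)$ for graphs of treewidth $t$, and $s_q(T)\leq\log n+1$ for trees.

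\medskip
\noindent\textbf{Staged Decompositions.}
A \emph{staged decomposition} of $G$ consists of a rooted tree, whose nodes are called \emph{rounds}, and a non-empty sequence of bags for each round. We link consecutive bags within each round, and link the last bag of each round to the first bag of each of its children. The result is required to be a tree decomposition of $G$, rooted at the first bag of the root round. The \emph{top round} of a vertex is the round containing its top bag.

A \emph{$(q,k)$-decomposition} is a staged decomposition whose tree of rounds has height at most $q$, and whose bags have at most $k$ vertices. It is $q$-branched, as only last bags of non-leaf rounds can branch. Conversely, cutting a $q$-branched decomposition below each branching node gives a tree of rounds of height at most $q$. Hence, $s_q(G)\leq k$ if, and only if, $G$ has a $(q,k)$-decomposition.

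\medskip
\noindent\textbf{Guides.}
Our algorithms run over a fixed nice tree decomposition of $G$ (see~\cite{BK96}), which we call the \emph{guide}. The bag $S_x$ of a guide node $x$ is called its \emph{boundary}. The root and the leaves have empty boundary. Any other case is covered by the following three types of non-leaf node $x$:
\begin{itemize}
\item an \emph{introduce} node has one child $y$, and $S_x=S_y\cup\{v\}$ with $v\notin S_y$;
\item a \emph{forget} node has one child $y$, and $S_y=S_x\cup\{v\}$ with $v\notin S_x$;
\item a \emph{join} node has two children $y,z$, and $S_x=S_y=S_z$.
\end{itemize}
Each vertex is forgotten exactly once. Let $F_x$ be the set of vertices forgotten in the subtree rooted at $x$, let $V_x=F_x\cup S_x$, and let $G_x=G[V_x]$. No edge joins $F_x$ to a vertex outside $V_x$. At an introduce node we have $F_x=F_y$ and $v\notin V_y$. At a join node, $F_x$ is the disjoint union of $F_y$ and $F_z$.

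For a graph of treewidth $t\geq1$, a guide with boundaries of size $O(t)$ can be computed in time $2^{O(t)}n^{O(1)}$~\cite{Kor21}. For trees, we use a guide with boundaries of size at most 2.

\medskip
\noindent\textbf{Alignments and Typical Sequences.}
An \emph{expansion} of a sequence is obtained by replacing each entry with one or more consecutive copies. An \emph{alignment} of several sequences is a choice of expansions of a common length, and its \emph{columns} are the tuples of entries in the same position. Whether two or three sequences have an alignment all of whose columns satisfy a given condition is a reachability problem in a grid, and can be decided in polynomial time.

Two alignments that share one sequence can be \emph{glued}. Each entry of the shared sequence occupies a run of columns in either alignment, and we pad the shorter run by repeating its last column. This gives an alignment of all the sequences, whose columns restrict to columns of the two given alignments.

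For integer sequences, we write $a\preceq b$ if they have an alignment with $a_i\leq b_j$ in each column $(a_i,b_j)$. They are \emph{equivalent} if $a\preceq b$ and $b\preceq a$. Equivalent sequences have the same maximum.

\begin{proposition}[\cite{BK96}, Section 3]\label{prop:typical}
For every $k\geq 1$, there is a set of $2^{O(k)}$ sequences over $\{0,\dots,k\}$, called \emph{typical}, such that every sequence over $\{0,\dots,k\}$ is equivalent to a typical one. Typical sequences have length $O(k)$ and can be listed in time $2^{O(k)}$.
\end{proposition}

\section{Traces of Staged Decompositions}\label{sec:traces}

Throughout this section, a graph $G$, a guide, and the numbers $q$ and $k$ are fixed. We describe what has to be remembered about a decomposition of $G_x$ in order to extend it to $G$.

\subsection{Basic Facts}

Let $S$ be a set of vertices. The \emph{$S$-trunk} of a staged decomposition consists of the root round, the top rounds of the vertices in $S$, and all their ancestors. If the height is at most $q$, then the trunk has at most $1+q|S|$ rounds.

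\begin{definition}\label{def:trace}\em
A \emph{letter} is a pair $(Y,c)$, where $Y\subseteq S$ and the \emph{count} $c$ is an integer with $0\leq c\leq k-|Y|$. An \emph{$S$-trace} is a rooted tree of rounds of height at most $q$, with a non-empty word of letters for each round. The sets $Y$ must form a staged decomposition of $G[S]$ that coincides with its own $S$-trunk.
\end{definition}

For $S'\subseteq S$, the $S'$-trunk of an $S$-trace is the $S'$-trunk of this decomposition of $G[S]$. When two trees of rounds are compared below, they are identified by an isomorphism that respects the top rounds of their common vertices. This determines the isomorphism.

Let $x$ be a guide node, and let $\D$ be a $(q,k)$-decomposition of $G_x$ or of $G$. We define $\tr_x(\D)$ by keeping only the $S_x$-trunk of $\D$, and replacing each bag $B$ with the letter $(B\cap S_x,\,|B\cap F_x|)$. This is an $S_x$-trace, because every edge within $S_x$ lies in the top bag of one of its ends, and these bags belong to the trunk.

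\begin{example}\em
Let $G$ be the tree with center $c$ and three legs $c\,a_i\,b_i$, for $i=1,2,3$. It has a $(1,2)$-decomposition $\D$ whose root round has the single bag $\{c\}$, and whose $i$-th child round has the bags $\{c,a_i\},\{a_i,b_i\}$. Suppose $S_x=\{c,a_1\}$ and $F_x=\{b_1\}$. Then $\tr_x(\D)$ has two rounds, with words $(\{c\},0)$ and $(\{c,a_1\},0)\,(\{a_1\},1)$. The other two rounds are discarded, although they contain $c$. \hfill$\lhd$
\end{example}

For words, we write $\alpha\preceq\beta$ if they have an alignment in which every column has the form $((Y,c),(Y,d))$ with $c\leq d$. For $S$-traces, $\sigma\preceq\tau$ means that they have the same tree of rounds and that $\preceq$ holds in every round. By gluing, these relations are transitive. Equivalence is defined as before.

A \emph{block} is a word whose letters all have the same set $Y$, and whose counts form a typical sequence. An $S$-trace is \emph{compact} if each of its words is a concatenation of at most $2|S|+1$ blocks.

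\begin{fact}\label{fact:compact}
Every $S$-trace is equivalent to a compact one. For $|S|\leq b$ with $b\geq 1$, the compact $S$-traces can be listed in time $2^{O((q+1)b^2(k+b))}$.
\end{fact}
\begin{proof}
Within a round, each vertex of $S$ enters and leaves the set $Y$ at most once. So each word splits into at most $2|S|+1$ pieces with constant $Y$, and Proposition~\ref{prop:typical} applies to each piece. There are $2^{O(1+qb)}$ trees of rounds. A compact trace has at most $(1+qb)(2b+1)$ blocks, each with $2^{O(k+b)}$ possibilities.
\end{proof}

\subsection{Certificates}

We next show that the existence of a decomposition can be witnessed by traces that only have to agree locally along the guide.

\begin{definition}\label{def:certificate}\em
A \emph{certificate} assigns an $S_x$-trace $\tau_x$ to every guide node $x$, subject to the following conditions. In each of them, $(Y_u,c_u)$ denotes the letter that $\tau_u$ contributes to a column.
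\begin{description}
\item[\sc introduce $v$.] The tree of $\tau_y$ is the $S_y$-trunk of $\tau_x$. In each round of $\tau_y$, the two words have an alignment in which $Y_y=Y_x\setminus\{v\}$ and $c_y\leq c_x$.
\item[\sc forget $v$.] The tree of $\tau_x$ is the $S_x$-trunk of $\tau_y$. In each round of $\tau_x$, the two words have an alignment in which $Y_x=Y_y\setminus\{v\}$ and $c_y+|Y_y\cap\{v\}|\leq c_x$.
\item[\sc join.] The traces $\tau_x,\tau_y,\tau_z$ have the same tree. In each round, the three words have an alignment in which $Y_x=Y_y=Y_z$ and $c_y+c_z\leq c_x$.
\end{description}
\end{definition}

By gluing, these conditions are preserved when a word, or a piece of a word, is replaced with an equivalent one.

\begin{lemma}\label{lem:complete}
If $G$ has a $(q,k)$-decomposition, then there is a certificate consisting of compact traces.
\end{lemma}
\begin{proof}
Let $\D$ be such a decomposition. Align the words of the traces $\tr_x(\D)$ bag by bag. Then all conditions of Definition~\ref{def:certificate} hold, with equality for the counts. Now replace each trace with an equivalent compact one.
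\end{proof}

\begin{lemma}\label{lem:sound}
Given a certificate, a $(q,k)$-decomposition of $G$ can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Proceeding bottom-up, we build a $(q,k)$-decomposition $\D_x$ of $G_x$ with $\tr_x(\D_x)\preceq\tau_x$. At the root of the guide, this proves the lemma. At a leaf, a single empty bag will do. Note that expanding the sequence of bags of a round always yields another staged decomposition.

\smallskip
\noindent{\sc forget $v$.} Here $G_x=G_y$, and we take $\D_x=\D_y$. Since $\tr_y(\D_y)\preceq\tau_y$, the $S_x$-trunk of $\D_x$ is the $S_x$-trunk of $\tau_y$, which is the tree of $\tau_x$. Every bag $B$ satisfies $|B\cap F_x|=|B\cap F_y|+|B\cap\{v\}|$. Gluing the two available alignments thus gives $\tr_x(\D_x)\preceq\tau_x$.

\smallskip
\noindent{\sc introduce $v$.} In each round of the $S_y$-trunk, gluing aligns the bags $B$ of $\D_y$ with the letters $(Y,c)$ of $\tau_x$ so that $B\cap S_y=Y\setminus\{v\}$ and $|B\cap F_y|\leq c$. We use the bags $B\cup Y$, one for each column. Each remaining round of $\tau_x$ is added as a new round, at its place in the tree of $\tau_x$, with its sets $Y$ as bags. The rounds of $\D_y$ outside the trunk are kept unchanged.

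The height is at most $q$, and every new or modified bag has at most $|Y|+c\leq k$ vertices. All neighbors of $v$ in $G_x$ lie in $S_x$. Since the sets $Y$ form a decomposition of $G[S_x]$, the edges at $v$ are covered and the bags containing $v$ are connected. For $u\in S_y$, the bags containing $u$ form the union of two subtrees, one coming from $\D_y$ and one from $\tau_x$. Both contain the top bag of $u$, so the union is connected. Vertices of $F_y$ are unaffected. Finally, the $S_x$-trunk of $\D_x$ is the tree of $\tau_x$, and the new rounds have count zero. Hence, $\tr_x(\D_x)\preceq\tau_x$.

\smallskip
\noindent{\sc join.} In each round of the common trunk, gluing aligns the bags $B'$ of $\D_y$, the bags $B''$ of $\D_z$, and the letters $(Y,c)$ of $\tau_x$ so that
\[
B'\cap S_x=B''\cap S_x=Y \qquad\mbox{and}\qquad |B'\cap F_y|+|B''\cap F_z|\leq c .
\]
We use the bags $B'\cup B''$, which have at most $k$ vertices. The rounds of $\D_y$ and of $\D_z$ outside the trunk are all kept, as separate subtrees below their original parents. This does not increase the height.

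Every edge of $G_x$ belongs to $G_y$ or to $G_z$, and is therefore covered. A vertex of $F_x$ occurs in only one of the two decompositions. For a vertex of $S_x$, the two subtrees of bags containing it share its top bag. So $\D_x$ is a $(q,k)$-decomposition, and $\tr_x(\D_x)\preceq\tau_x$ by construction.

\smallskip
After each step we delete repeated consecutive bags, which leaves at most $2n+1$ bags per round. An introduce node creates at most $q$ rounds. Hence, all objects have polynomial size.
\end{proof}

\subsection{Computing Optimal Strategies}

Certificates are found by dynamic programming. We allow arbitrary lists of candidates, since different lists will be needed in Section~\ref{sec:unbounded}.

\begin{lemma}\label{lem:search}
Suppose that a list of $S_x$-traces is given for each guide node $x$. In time polynomial in $n$ and in the total size of the lists, we can find a certificate that uses only listed traces, or determine that there is none.
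\end{lemma}
\begin{proof}
Mark all listed traces at the leaves. At any other node, mark a listed trace if it satisfies the relevant condition together with marked traces of the children. This requires testing pairs or triples of traces, each in polynomial time. A certificate exists exactly when some trace is marked at the root, and it is recovered top-down.
\end{proof}

\begin{theorem}\label{thm:exact}
Given a graph $G$ of treewidth $t\geq 1$ and integers $q$ and $k$, we can decide whether $s_q(G)\leq k$, and if so construct a $(q,k)$-decomposition, in time $2^{O((q+1)t^2(k+t))}\,n^{O(1)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:search} to the lists of all compact traces. Correctness follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound}, and the running time from Fact~\ref{fact:compact}.
\end{proof}

We only need to try values $k\leq(t+1)(\log n+1)$, so that (Q1) is answered.

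\begin{corollary}\label{cor:fixed}
The number $s_q(G)$ and an optimal strategy can be computed in time $n^{O((q+1)t^3)}$ on graphs of treewidth $t\geq1$. In particular, they can be computed in time $n^{O(q+1)}$ on trees.
\end{corollary}

\section{Unbounded Number of Queries}\label{sec:unbounded}

We now consider a tree $T$, and let $q$ be part of the input. We first show that only values $q=O(1+\log n/\log k)$ matter. We can thus afford $k^{O(1)}$ possibilities per round, but not the $2^{\Theta(k)}$ possibilities used by compact traces. The rest of the section closes this gap at the price of $\varepsilon k$ extra searchers.

\subsection{Queries vs Searchers}

\begin{lemma}\label{lem:cap}
For every $k\geq 3$, there is a number $q_0(k)=O(1+\log n/\log k)$ such that a $(q_0(k),k)$-decomposition of any $n$-vertex tree can be constructed in polynomial time.
\end{lemma}
\begin{proof}
Each round is associated with a connected set $C$ such that $|N(C)|\leq 2$, starting with $C=V(T)$. The round has the single bag $N(C)\cup X$, for some non-empty $X\subseteq C$, and has one child for each component of $C\setminus X$. Call \emph{ports} the at most two vertices of $C$ with a neighbor in $N(C)$. It remains to choose $X$.

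Assume $k\geq 6$, and let $r=\lfloor k/2\rfloor-1\geq 2$. Root $C$ anywhere. Repeatedly select a lowest vertex whose remaining subtree has more than $|C|/r$ vertices, and discard this subtree. At most $r-1$ vertices are selected. Add the ports, and then add all vertices of degree at least three in the smallest subtree containing the vertices chosen so far. The resulting set $X$ has at most $2r$ vertices, so the bag has at most $k$ vertices. Each component of $C\setminus X$ has at most two neighbors and at most $|C|/r$ vertices. The height is thus at most $\log n/\log r$.

Assume $3\leq k\leq 5$, and let $z$ be a centroid of $C$. If $|N(C)|\leq 1$, take $X=\{z\}$. Otherwise, let $X$ consist of the vertex closest to $z$ on the path between the ports. In either case, every component of $C\setminus X$ has at most two neighbors. A component not containing $z$ has at most $|C|/2$ vertices, and a component containing $z$ has only one neighbor. So the size is halved at least every second round.
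\end{proof}

Two searchers have to be treated separately.

\begin{lemma}\label{lem:two}
The least $q$ with $s_q(T)\leq 2$, and a corresponding decomposition, can be computed in polynomial time.
\end{lemma}
\begin{proof}
Root $T$ at a vertex $r$, and let $T_v$ be the subtree rooted at $v$. Let $g(v)$ be the least $q$ such that $T_v$ has a $q$-branched decomposition with bags of size at most 2 and with $v$ in the root bag. In any decomposition of $T$, the non-empty bags form a subtree, and the others can be deleted. So the required value is the minimum of $g(r)$ over all choices of $r$.

Let $W$ be the set of children of $v$ that are not leaves. For $w\in W$, let $U_w$ consist of $W\setminus\{w\}$ and the children of $w$. We claim that
\[
g(v)=\begin{cases}
0 & \mbox{if } W=\emptyset,\\
g(w) & \mbox{if } W=\{w\},\\
1+\min_{w\in W}\max_{u\in U_w} g(u) & \mbox{if } |W|\geq 2.
\end{cases}
\]
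For the upper bounds, start with $\{v\}$ and the bags $\{v,u\}$ for the leaf children $u$. In the second case, continue with $\{v,w\}$ and a decomposition of $T_w$. In the third case, continue with $\{v,w\}$, and give this bag one branch for each $u\in U_w$. The branch consists of the edge from $u$ to its parent, followed by a decomposition of $T_u$.

For the lower bounds, take an optimal decomposition of $T_v$, and let $a_u$ be the node carrying the top bag of $u$. Every edge is equal to the top bag of one of its ends other than $v$, and distinct edges use distinct ends. Working down from $v$, it follows that the bag of $a_u$ consists of $u$ and its parent, for every $u\neq v$. Hence, all bags meeting $T_u$ lie at or below $a_u$, and some downward path from $a_u$ has at least $g(u)$ branching nodes. This settles the case $|W|\leq 1$.

Let $|W|\geq 2$. Let $b$ be the topmost branching node, or the only leaf if there is no branching node. Suppose that $v$ is not in the bag of $b$. Then the nodes containing $v$ form an initial segment of the path from the root to $b$. This segment contains $a_w$ and $a_{w'}$ for distinct $w,w'\in W$, say with $a_w$ above $a_{w'}$. For a child $u$ of $w$, the node $a_u$ has bag $\{u,w\}$, so it lies below the segment. Then $w$ belongs to the bag $\{w',v\}$ of $a_{w'}$, a contradiction.

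Thus, $v$ is in all bags from the root to $b$. The nodes $a_u$ of all grandchildren $u$ of $v$ therefore lie strictly below $b$, and so $b$ is branching. If $w\in W$ and $a_w$ is not strictly below $b$, then $w$ is in the bag of $b$. This can happen for at most one $w$. So, for some $w\in W$, all nodes $a_u$ with $u\in U_w$ lie strictly below $b$, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:quasi}
Given a tree $T$ and integers $q\geq 0$ and $k\geq 2$, we can decide whether $s_q(T)\leq k$, and if so construct a $(q,k)$-decomposition, in time $2^{O(k)}n^{O(k/\log k)}$. Hence, $s_q(T)$ can be computed in time $n^{O(\log n/\log\log n)}$ for arbitrary $q$.
\end{corollary}
\begin{proof}
For $k=2$, use Lemma~\ref{lem:two}. For $k\geq 3$, use Lemma~\ref{lem:cap} if $q\geq q_0(k)$, and Theorem~\ref{thm:exact} otherwise. The last statement follows from $2\leq s_q(T)\leq\log n+1$.
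\end{proof}

\subsection{Decompositions in Normal Form}

The results of this subsection hold for every graph $G$. Let $I=(B_i,\dots,B_j)$ be an interval of consecutive bags in one round. The set $Z=B_i\cap B_j$ is contained in all of them. The \emph{parts} of $I$ are the vertex sets of the components of $G[(B_i\cup\dots\cup B_j)\setminus Z]$. For a part $C$, and for $I$ itself, let
\[
\mu(C)=\min_{i\leq p\leq j}|B_p\cap C| \qquad\mbox{and}\qquad \nu(I)=|Z|+\sum_C\mu(C).
\]
Clearly, $\nu(I)\leq\min_p|B_p|$.

The parts can be processed independently of one another. Give each part $C$ a pointer $p_C$, initially equal to $i$. Advance the pointers one at a time, by one unit, until they all equal $j$, and record the successive bags $Z\cup\bigcup_C(B_{p_C}\cap C)$. We call the resulting sequence a \emph{shuffle} of $I$.

Replacing $I$ with a shuffle yields a staged decomposition. Indeed, the first and last bags are unchanged, and each vertex still occurs in consecutive bags. Moreover, an edge contained in $B_p$ lies in $Z$ or in $Z\cup C$ for a single part $C$, and in the latter case it is covered when $p_C=p$.

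A decomposition is \emph{smooth} if consecutive bags of each round differ in exactly one vertex. Every $(q,k)$-decomposition can be made smooth, by deleting repetitions and by passing from each bag to the next through their intersection. A smooth $(q,k)$-decomposition is \emph{minimal} if the sum of the sizes of its bags is as small as possible.

\begin{lemma}\label{lem:minimal}
In a minimal $(q,k)$-decomposition, $\nu(I)=\min_p|B_p|$ holds for every interval $I$.
\end{lemma}
\begin{proof}
For each part $C$, choose a position $m_C$ where $\mu(C)$ is attained. For $i<p\leq j$, call \emph{move $p$} the change from $B_{p-1}$ to $B_p$. It concerns one vertex, and hence one part. We perform the moves in two passes. The first pass performs, in increasing order, each move $p$ such that $p\leq m_C$ for the part $C$ concerned. The second pass performs the other moves in increasing order. This is a shuffle with repetitions deleted, and it is smooth.

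Right after move $p$, each part $C$ contributes $B_{\min(p,m_C)}\cap C$ in the first pass, and $B_{\max(p,m_C)}\cap C$ in the second. So the new bag has at most $|B_p|$ vertices. At the end of the first pass, the bag has exactly $\nu(I)$ vertices. If $\nu(I)<\min_p|B_p|$, this bag is not $B_i$. It is then produced by some move $p$, and is strictly smaller than $B_p$. The total size has decreased, contradicting minimality.
\end{proof}

Fix a postorder of the guide, and order the vertices of $G$ by the positions of their forget nodes. Then each set $F_x$ is an interval of this order. The \emph{key} of a non-empty set of vertices is its first element.

\begin{definition}\label{def:normal}\em
A staged decomposition is in \emph{$m$-normal form} if each round is a concatenation of at most $m$ \emph{phases}, each phase is a concatenation of \emph{steps}, and each step has a set of vertices, called its \emph{support}, such that:
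\begin{enumerate}
\item[(a)] the support is connected or empty, and all bags of the step agree outside it;
\item[(b)] within a phase, each step after the first begins with the bag that ends the previous step;
\item[(c)] the non-empty supports of a phase are pairwise disjoint, and occur in increasing order of their keys;
\item[(d)] each vertex of a support occurs in some bag of the phase, but not in both its first and its last bag.
\end{enumerate}
\end{definition}

\begin{theorem}[Normal Form]\label{thm:normal}
If $G$ has a $(q,k)$-decomposition and $w\geq 1$ is an integer, then $G$ has a $(q,k+w)$-decomposition in $m$-normal form, where $m=2\lfloor k/w\rfloor+2$.
\end{theorem}
\begin{proof}
Start from a minimal $(q,k)$-decomposition, and consider a round $B_1,\dots,B_\ell$. If $\ell=1$, we use a single step with empty support. Otherwise, let $B_h$ be a smallest bag of the round.

We cover $B_1,\dots,B_h$ with intervals, starting from $i=1$. While $i<h$, let $j$ be the first position in $\{i+1,\dots,h\}$ with $|B_j|=|B_i|-w$, or let $j=h$ if there is none. We take the interval $(B_i,\dots,B_j)$ and continue from $j$. This creates at most $\lfloor k/w\rfloor+1$ intervals. Since bag sizes change by one at a time, $B_j$ is a smallest bag of its interval, and $|B_i|-|B_j|\leq w$. We cover $B_h,\dots,B_\ell$ symmetrically, starting from $B_\ell$. By Lemma~\ref{lem:minimal}, each of these at most $m$ intervals $I=(B_i,\dots,B_j)$ satisfies
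\[
|B_i|+|B_j|-2\nu(I)\leq w .
\]

Replace each interval with the shuffle that advances one part at a time from $i$ to $j$, taking the parts in increasing order of their keys. This shuffle is a phase, and its steps have the parts as supports. Bags shared by consecutive steps or phases are duplicated. Conditions (a)--(d) hold by construction.

Consider a bag in the step of a part $C$, with $p_C=p$. Every other part $C'$ contributes $B_i\cap C'$ or $B_j\cap C'$, whereas it contributed at least $\mu(C')$ vertices to $B_p$. So the size of the bag is at most
\[
|B_p|+\sum_{C'}\bigl(|B_i\cap C'|+|B_j\cap C'|-2\mu(C')\bigr)=|B_p|+|B_i|+|B_j|-2\nu(I)\leq k+w ,
\]
where the sum ranges over all parts of $I$.
\end{proof}

\subsection{Coarse Traces and the Approximation Scheme}

Let $\D$ be a $(q,K)$-decomposition of the tree $T$ in $m$-normal form. In this subsection, traces and certificates are taken with $K$ in place of $k$. Recall that the boundaries of the guide have at most two vertices.

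Fix a guide node $x$. A step is \emph{crossing} for $x$ if its support meets $S_x$. It is \emph{inner} for $x$ if its support is a non-empty subset of $F_x$. Since supports are connected, the support of any other step is disjoint from $V_x$. A \emph{stretch} for $x$ is a maximal run of consecutive non-crossing steps within one phase. By (a) and (b), the set $Y=B\cap S_x$ is constant along a stretch, and the count $|B\cap F_x|$ changes only during inner steps. The \emph{summary} of the stretch is the word
\[
(Y,f)\,(Y,M)\,(Y,l),
\]
where $f$, $M$, and $l$ are the first, the maximum, and the last count on the stretch.

The \emph{coarse trace} of $\D$ at $x$ is obtained from $\tr_x(\D)$ by two kinds of replacements. The piece of a word coming from a stretch is replaced with its summary. The piece coming from a crossing step is replaced with an equivalent concatenation of at most five blocks, as in Fact~\ref{fact:compact}. The result is again an $S_x$-trace, with the same tree of rounds.

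\begin{example}\em
A stretch with counts $3,5,2,6,4$ has summary counts $3,6,4$. The dip to 2 is lost, and in general another part of the graph might depend on it. In normal form this does no harm, because only one support is being processed at any time. \hfill$\lhd$
\end{example}

\begin{lemma}\label{lem:coarse}
The coarse traces of $\D$ form a certificate.
\end{lemma}
\begin{proof}
The conditions on trees of rounds hold as in Lemma~\ref{lem:complete}. Alignments can be concatenated, so we check the conditions on words piece by piece. Since equivalent pieces are interchangeable, we may treat the pieces of crossing steps as unchanged. On a step that is crossing for all the nodes involved, the condition then holds bag by bag. The remaining pieces are covered by the following three properties.

\medskip
\noindent\textit{Property $P_1$: at a forget node $x$, the condition holds on every stretch for $x$.}

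Every step that is crossing for $x$ is crossing for the child $y$. So the stretch is a concatenation of stretches and crossing steps for $y$. Consider the corresponding piece of the coarse word of $y$. Each of its letters $(Y_y,c_y)$ is the letter of an actual bag $B$ of the stretch, and its first and last letters are those of the first and last bags. We have $c_y+|Y_y\cap\{v\}|=|B\cap F_x|\leq M$. We therefore align the first letter with $(Y,f)$, then all letters with $(Y,M)$, and finally the last letter with $(Y,l)$. \hfill$\diamond$

\medskip
\noindent\textit{Property $P_2$: at a join node $x$, the condition holds on every stretch.}

The nodes $x$, $y$, and $z$ have the same stretches. Assume that $F_y$ precedes $F_z$ in the vertex order. By (c), all steps that are inner for $y$ precede all steps that are inner for $z$. So there is a bag in the stretch such that the count of $z$ is constant up to this bag, and the count of $y$ is constant from this bag on. Hence, each of $M_y+f_z$, $l_y+f_z$, and $l_y+M_z$ is a count of $x$ on the stretch, and so is at most $M_x$. Also, $f_x=f_y+f_z$ and $l_x=l_y+l_z$. The required alignment is
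\[
\begin{array}{c|ccccc}
y & f_y & M_y & l_y & l_y & l_y\\
z & f_z & f_z & f_z & M_z & l_z\\
x & f_x & M_x & M_x & M_x & l_x
\end{array}
\]
\hfill$\diamond$

\medskip
\noindent\textit{Property $P_3$: at an introduce node $x$ with child $y$, the condition holds on every stretch for $y$.}

Every step that is crossing for $y$ is crossing for $x$, and $F_x=F_y$. If no support in the stretch contains the introduced vertex $v$, then it is also a stretch for $x$, and the two summaries have the same counts.

Otherwise, by (c), exactly one step of the stretch has a support $C$ containing $v$. This step is not crossing for $y$, and $v\notin V_y$, so $C$ is disjoint from $V_y$. Thus, the count is constant on this step, and the key of $C$ is not in $F_y$. The keys of inner steps lie in $F_y$, which is an interval of the vertex order. By (c), all inner steps of the stretch therefore lie on the same side of the step of $C$, and the count is constant on the other side. It follows that, on this piece, the counts of the coarse word of $x$ form an expansion of $(f_y,M_y,l_y)$. Its sets all intersect $S_y$ in the set of the summary of $y$, so the condition holds. \hfill$\diamond$

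\medskip
This covers all pieces at all non-leaf nodes.
\end{proof}

\begin{lemma}\label{lem:count}
Let $K\geq 2$. For each guide node $x$, we can compute, in time $2^{O(K)}K^{O((q+1)m)}$, a list of $S_x$-traces that contains the coarse trace at $x$ of every $(q,K)$-decomposition of $T$ in $m$-normal form.
\end{lemma}
\begin{proof}
The $S_x$-trunk is a union of at most two paths starting at the root round. Along such a path, the bags containing a vertex $u$ are consecutive. By (d), $u$ lies in a support in at most two phases of the path, and by (c), in at most one step of each phase. As $|S_x|\leq2$, the trunk contains at most 8 crossing steps. It has at most $2q+1$ rounds, and hence at most $(2q+1)m+8$ stretches.

A coarse trace is thus made of at most 40 blocks and at most $L=3((2q+1)m+8)$ further letters. We list all $S_x$-traces of this form. There are $2^{O(K)}$ choices for the blocks and $K^{O(L)}$ choices for the letters. There are $2^{O(L)}$ ways to choose the tree of rounds and to distribute the pieces over it.
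\end{proof}

We are now ready to answer (Q2).

\begin{theorem}\label{thm:ptas}
Let $0<\varepsilon\leq 1$. Given an $n$-vertex tree $T$ and an integer $q\geq 0$, a strategy with at most $q$ queries and at most $(1+\varepsilon)\,s_q(T)$ searchers can be computed in time $n^{O(1/\varepsilon)}$.
\end{theorem}
\begin{proof}
For each integer $k$ with $2\leq k\leq\log n+1$, we describe a test that either fails or returns a $(q,K)$-decomposition with $K\leq(1+\varepsilon)k$. The test never fails when $s_q(T)\leq k$. Running it for $k=2,3,\dots$ until the first success proves the theorem.

If $k\leq\max\{2,1/\varepsilon\}$, we use the exact algorithm of Corollary~\ref{cor:quasi}, which takes time $n^{O(1/\varepsilon)}$. Otherwise, let
\[
w=\lfloor\varepsilon k\rfloor,\qquad K=k+w,\qquad m=2\lfloor k/w\rfloor+2 .
\]
Since $\varepsilon k>1$, we have $w\geq\varepsilon k/2$, and so $m\leq 4/\varepsilon+2$. If $q\geq q_0(K)$, we return the decomposition of Lemma~\ref{lem:cap}. If $q<q_0(K)$, we apply Lemma~\ref{lem:search} to the lists of Lemma~\ref{lem:count}. When a certificate is found, Lemma~\ref{lem:sound} turns it into a $(q,K)$-decomposition.

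Suppose $s_q(T)\leq k$. By Theorem~\ref{thm:normal}, $T$ has a $(q,K)$-decomposition in $m$-normal form. Its coarse traces are listed, and they form a certificate by Lemma~\ref{lem:coarse}. So the test succeeds.

Finally, $K\leq 2k=O(\log n)$, and $q<q_0(K)$ gives $(q+1)\log K=O(\log n)$. Hence, the lists are computed in time $2^{O(K)}K^{O((q+1)m)}=n^{O(1/\varepsilon)}$, and the whole test runs within this bound.
\end{proof}

\section{Applications and Conclusion}\label{sec:conclusion}

We have shown that the $q$-limited search number of a tree is computable in polynomial time for every fixed $q$, and that it can be approximated arbitrarily well in polynomial time for unrestricted $q$. By Proposition~\ref{prop:game}, the exact algorithms also compute the least width of a $q$-branched tree decomposition.

Two further consequences are immediate. First, $s_q(G)\leq k$ forces $G$ to have treewidth less than $k$, and the algorithm of~\cite{Kor21} either provides a guide with boundaries of size $O(k)$ or shows that this fails. So Theorem~\ref{thm:exact} gives an explicit algorithm that decides $s_q(G)\leq k$ on \emph{arbitrary} graphs in time $2^{O((q+1)k^3)}n^{O(1)}$.

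Second, one may fix the number $k\geq 2$ of searchers and minimize the number of queries. If $k\geq\log n+1$, no query is needed on a tree. Otherwise, we run the test in the proof of Theorem~\ref{thm:ptas} for $q=0,1,2,\dots$ until it succeeds. In time $n^{O(1/\varepsilon)}$, this finds a strategy with at most $(1+\varepsilon)k$ searchers that uses no more queries than the best strategy with $k$ searchers.

We have not determined whether $s_q$ can be computed exactly in polynomial time on trees when $q$ is part of the input. By Corollary~\ref{cor:quasi}, this problem is not NP-hard unless every problem in NP can be solved in quasi-polynomial time.

\end{document}
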